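\documentclass[12pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\zb}{\overline z}
\newcommand{\cb}{\overline c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Cauchy Formula]
{A Cauchy Formula on the\\[8pt] Blow-Up of $\R^n$ in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}
A complex structure, a CR structure, and a foliation can each be described by
a bundle of complex vector fields closed under Lie bracket. The theory of
involutive structures \cite{t} treats all such bundles together, and asks how
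regular a distribution annihilated by the vector fields has to be. The best
that can happen is that it is locally a holomorphic function of a fixed set of
first integrals, and the structure is then called hypocomplex. Eastwood and
Graham \cite{eg1} proved this for a structure which had come up in integral
geometry, the one that the real blow-up of $\R^n$ in $\C^n$ inherits
from~$\C^n$. (The case $n=2$ of this structure appears in \cite{hj}, and more
general blow-ups are studied in \cite{eg2}.) The purpose of this article is to
give a short proof of their theorem.

In coordinates $z\in\C$ and $s,t\in\R^{n-1}$, the theorem says that a
distribution $f$ which satisfies
\begin{equation}\label{system}
\partial_{\zb}f=0,\qquad
\partial_{t_j}f=z\,\partial_{s_j}f\quad(1\leq j\leq n-1)
\end{equation}
near the origin is equal near the origin to $h(z,s+zt)$, with $h$ holomorphic.
Three proofs are described in \cite{eg1}. The first expands $f$ in powers
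of~$z$, solves a recursion for the coefficients, bounds all their derivatives
by a Markov-type inequality for polynomials, and resums. For distributions the
estimates have to be repeated in dual norms, a step which is sketched there.
The second takes boundary values and applies the Edge of the Wedge Theorem in
its distribution form. The third, due to Treves, invokes the microlocal
regularity theorems of \cite{bt} or \cite{bct}.

We shall simply write $h$ down. If $f$ is $C^1$, then after a rescaling
\begin{equation}\label{formula}
h(z,w)=\frac1{2\pi i}\oint_{|\zeta|=1}
f\Bigl(\zeta,\;2\Re\frac{w}{1-z^2},\;-2\Re\frac{\zeta w}{1-z^2}\Bigr)
\frac{d\zeta}{\zeta-z}.
\end{equation}
To verify this takes two applications of the chain rule, together with
Cauchy's formula and the identity theorem in one variable. The general case
follows because a distribution solution is a finite sum of derivatives of $C^1$
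solutions. No series, derivative estimates, or boundary values occur.

Two of the ideas are classical. Constructing an extension by integration
over the boundaries of analytic discs, and identifying it by means of the discs
with real parameter, is the method by which the Edge of the Wedge Theorem is
proved in Streater--Wightman \cite{sw} and Rudin \cite{ru}. Those arguments
are the closest relatives of ours. The reduction to $C^1$ solutions is an
instance of the parametrix method of Schwartz \cite{s}. Our contribution is a
polynomial substitution which carries out the disc method on the blow-up
itself, where its geometric steps become two identities.

In \S\ref{solutions} we recall the involutive structure and prove that it is
hypocomplex. We also show that the theorem of \cite{eg1} on the inhomogeneous
equations, proved there by a second series argument, is a direct consequence.
In \S\ref{discs}, which is not needed for the proofs, we explain the geometry
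behind (\ref{formula}) and compare our argument with the route through the Edge
of the Wedge Theorem.

\section{The Involutive Structure and its Solutions}\label{solutions}
An involutive structure on a manifold $M$ is a subbundle $\V\subset\C TM$ whose
sections are closed under Lie bracket, and a {\em solution} is a distribution
which these sections annihilate. For example, let $Z:M\to\C^d$ be a smooth map
whose components have everywhere linearly independent differentials. The common
kernel of these differentials is an involutive structure, and $h\circ Z$ is a
solution whenever $h$ is holomorphic.

\begin{definition}
This structure is {\em hypocomplex} at $m\in M$ if each solution defined near
$m$ agrees near $m$ with $h\circ Z$, for some $h$ holomorphic near $Z(m)$. It is
hypocomplex if this holds at every point of~$M$.
\end{definition}

The blow-up of $\R^n$ in $\C^n$ is the manifold
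$$B=\{(X,Y,\ell)\in\R^n\times\R^n\times\R\bP^{n-1}:Y\in\ell\},$$
with blow-down map $b(X,Y,\ell)=X+iY$. Off the hypersurface $\Sigma=\{Y=0\}$,
this map is a diffeomorphism onto $\C^n\setminus\R^n$. We use the coordinates of
\cite{eg1}. Where $\ell$ is spanned by a vector $(1,t)$ with $t\in\R^{n-1}$,
write $Y=(y,yt)$, $X=(x,s+xt)$, and $z=x+iy$. Then $\Sigma=\{y=0\}$ and
$$b(z,s,t)=(z,s+zt)\in\C\times\C^{n-1}.$$
The differentials $dz$ and $ds_j+z\,dt_j+t_j\,dz$ of the components of $b$ are
linearly independent throughout the chart. The real affine group of $\R^n$ acts
on $B$ and, holomorphically, on~$\C^n$. It commutes with $b$ and is transitive
on~$\Sigma$, so any point of $\Sigma$ can be moved to the origin of this chart.
Hence $Z=b$ defines an involutive structure on all of~$B$. In the chart it is
spanned by $\partial_{\zb}$ and the $\partial_{t_j}-z\partial_{s_j}$, so its
solutions are those of (\ref{system}).

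The following is the main theorem of \cite{eg1}.

\begin{theorem}\label{hypo}
For every $n$, the structure which $b$ defines on $B$ is hypocomplex.
\end{theorem}

\begin{proof}
Off $\Sigma$ the equations are the Cauchy--Riemann equations, whose distribution
solutions are holomorphic. So we need only consider a solution $f$ of
(\ref{system}) near the origin.

Suppose first that $f$ is $C^1$. The dilations $(z,s,t)\mapsto(rz,r^2s,rt)$,
$r>0$, preserve both (\ref{system}) and the class of functions $h\circ b$. We
may therefore assume that $f$ is a solution on a neighborhood of
$$K=\{|z|\leq1,\ |s|\leq2,\ |t|\leq2\},$$
all norms being Euclidean. For $|z|\leq1$ and $c\in\C^{n-1}$ with $|c|<1$, set
\begin{equation}\label{subst}
g(z,c)=f\bigl(z,\;(1+z\zb)\Re c,\;-zc-\zb\,\cb\bigr).
\end{equation}
The argument of $f$ lies in~$K$. The chain rule and (\ref{system}) give
\begin{align}
\partial_{\cb_j}g&=\tfrac12(1+|z|^2)\,\partial_{s_j}f-\zb\,\partial_{t_j}f
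 =\tfrac12(1-|z|^2)\,\partial_{s_j}f,\label{one}\\
\partial_{\zb}\,g&=z\,(\Re c)\cdot\partial_sf-\cb\cdot\partial_tf
 =iz\,(\Im c)\cdot\partial_sf.\label{two}
\end{align}
By (\ref{one}), $g$ is holomorphic in $c$ when $|z|=1$. Therefore
$$G(z,c)=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{g(\zeta,c)}{\zeta-z}\,d\zeta$$
is holomorphic on $\{|z|<1,\ |c|<1\}$. By (\ref{two}), $g$ is holomorphic in $z$
when $c$ is real, so $G=g$ for real $c$ by Cauchy's formula. Put
$$h(z,w)=G\Bigl(z,\frac{w}{1-z^2}\Bigr).$$
This is the function (\ref{formula}), and it is holomorphic on
$\{|z|<1,\ |w|<|1-z^2|\}$.

Fix $s$ and $t$ with $|s|,|t|<\frac12$. On the disc $|z|<\frac12$ we have
$|s+zt|<\frac34<|1-z^2|$, so $h(z,s+zt)$ and $f(z,s,t)$ are both holomorphic in
$z$ there. To prove them equal it is enough to take $z=x$ real. Then
$c=(s+xt)/(1-x^2)$ is real, and
$$h(x,s+xt)=g(x,c)=f\bigl(x,(1+x^2)c,-2xc\bigr)=f(x,s-xu,t+u),$$
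where $u=-2xc-t\in\R^{n-1}$. The segment from $(x,s,t)$ to $(x,s-xu,t+u)$ lies in
the convex set $K$, and the derivative of $f$ along it is
$u\cdot(\partial_tf-x\partial_sf)=0$. So the right hand side equals $f(x,s,t)$,
and the theorem is proved for $C^1$ solutions.

For distributions we use the following lemma.

\begin{lemma}\label{sum}
Near the origin, any distribution solution $f$ of {\rm(\ref{system})} is a
finite sum $\sum_\alpha\partial^\alpha f_\alpha$, where the $f_\alpha$ are $C^1$
solutions and the $\partial^\alpha$ are derivatives in the variables $(s,t)$.
\end{lemma}

To prove it, multiply $f$ by a cut-off function. It is then compactly supported,
hence of some finite order $N$, and is still a solution near the origin. All
convolution kernels below are taken with small support, so that near the origin
the cut-off has no effect. Let $\psi\in C_c^\infty(\R)$ equal $1$ near $0$, and
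set
$$e(\tau)=\psi(\tau)\max(\tau,0)^{N+2}/(N+2)!\,.$$
Then $e\in C_c^{N+1}(\R)$, and $\delta=e^{(N+3)}+\omega$ with
$\omega\in C_c^\infty(\R)$. The tensor product of $2n-2$ copies of this identity
expresses $\delta(s,t)$ as a finite sum $\sum\partial^\alpha E_\alpha$ with
$E_\alpha\in C_c^{N+1}(\R^{2n-2})$. Thus $f=\sum\partial^\alpha f_\alpha$, where
$f_\alpha$ is the convolution of $f$ with $E_\alpha$ in the variables $(s,t)$.
Each $f_\alpha$ is a solution near the origin, because the coefficients of
(\ref{system}) do not depend on $(s,t)$.

Now let $\chi\in C_c^\infty(\C)$ be radial with integral~$1$. Convolution with
$\chi$ in the variable $z$ fixes anything annihilated by $\partial_{\zb}$. For
smooth functions this is the mean value property, and for distributions it
follows by mollifying. Hence $f_\alpha=(\chi\otimes E_\alpha)*f$ near the
origin. This is the convolution, in all variables, of a $C_c^{N+1}$ function with
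a distribution of order~$N$. It is therefore $C^1$, which proves the lemma.

By the first part of the proof, each $f_\alpha$ is of the form $h\circ b$ near the
origin. Since
$$\partial_{s_j}(h\circ b)=(\partial_{w_j}h)\circ b
\qquad\text{and}\qquad
\partial_{t_j}(h\circ b)=(z\,\partial_{w_j}h)\circ b,$$
so is $f=\sum\partial^\alpha f_\alpha$.
\end{proof}

We turn to the inhomogeneous equations. The next result is the one used in
\cite{eg1} to show that, for $n\geq2$, the first local cohomology of the
structure has infinite dimension at points of~$\Sigma$.

\begin{theorem}
Let $v_1,\dots,v_{n-1}$ be distributions in $s$ alone. Suppose that some
distribution $f$ satisfies $\partial_{\zb}f=0$ and
$(\partial_{t_j}-z\partial_{s_j})f=v_j$ for all $j$ near the origin. Then each
$v_j$ is real-analytic near $0$.
\end{theorem}

\begin{proof}
Differentiating the equations shows that $\partial_{t_j}f$ solves
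(\ref{system}). By Theorem~\ref{hypo} there is a holomorphic $h_j$ such that,
near the origin,
$$h_j(z,s+zt)-v_j(s)=z\,\partial_{s_j}f.$$
Choose $\kappa\in C_c^\infty(\R)$ with small support and $\kappa(0)=-1/\pi$. Then
$\chi(z)=\kappa'(|z|^2)$ is radial with integral $1$, and
$z\chi=\partial_{\zb}\bigl(\kappa(|z|^2)\bigr)$. Pair the displayed equation with
$\chi$ in the variable~$z$. The right hand side gives $0$, since
$\partial_{\zb}\partial_{s_j}f=0$. The left hand side gives $h_j(0,s)-v_j(s)$, by
the mean value property. So $v_j(s)=h_j(0,s)$.
\end{proof}

\section{The Analytic Discs}\label{discs}
Let $\Phi(z,c)\in B$ be the point at which $f$ is evaluated in (\ref{subst}).
Its image in $\C^n$ is
$$b(\Phi(z,c))=\bigl(z,\;(1-z^2)c-i(1-|z|^2)\Im c\bigr).$$
The last term vanishes if $|z|=1$ or if $c$ is real, which accounts for
(\ref{one}) and (\ref{two}). In these two cases $\Phi$ is a lift to $B$ of the
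parabolic disc
$$A_c(z)=\bigl(z,(1-z^2)c\bigr),\qquad|z|\leq1.$$
Thus the boundary of $A_c$ lifts to $K$ whenever $|c|<1$, and the whole disc lifts
if $c$ is also real. A point $(z,w)$ near the origin of $\C^n$ lies on exactly
one of these discs, namely the one with $c=w/(1-z^2)$, and (\ref{formula}) is
Cauchy's formula on that disc.

The set $b(K)$ is a two-sided wedge together with its edge in~$\R^n$. The
boundary of a disc can pass from one side to the other only through the edge,
and the factor $1-z^2$ makes it do so at the fixed points $(\pm1,0)$. This
factor, whose modulus on the unit circle is $2|\Im z|$, is a familiar device in
one variable; see \cite{n}, for example. For the use of discs when the edge is
curved, see \cite{ro}.

It is instructive to compare our proof with the one obtained by passing to the
wedge, as in \cite[\S3]{eg1}, and then following \cite{ru}. On that route one
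first shows that a distribution solution has a trace on $\Sigma$, and that this
yields a common distribution boundary value for the holomorphic functions on the
two sides of the wedge. One then normalizes the cone, checks that a family of
discs built from M\"obius transformations stays in the wedge where required, and
joins the two halves of each real disc by Morera's theorem. This treats
continuous boundary values, so a regularization must also be introduced and then
removed. On the blow-up no trace is taken. The discs are correctly placed
because $\Phi$ takes values in $K$, and there are no halves to join because
(\ref{two}) holds across~$\Sigma$. Finally, Lemma~\ref{sum} is an exact finite
decomposition, so there is no regularization to remove.

Since the Edge of the Wedge Theorem has not been used, it can in turn be deduced
from Theorem~\ref{hypo}, by the argument of \cite[\S3]{eg1}.

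\end{document}
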